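\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\im}{{\rm i}}
\newcommand{\tM}{\widetilde M}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sR}{\mathsf R}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}

\begin{center}
{\large\bf Couch-Torrence Duality for General Rotating Black Holes\\
in Maximal Supergravity}

\vspace{10pt}
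Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The radial equation of a massless scalar on the extremal Kerr-Newman background
is invariant under an inversion that exchanges the horizon with infinity.
Cveti\v c, Pope and Saha extended this to a map between extremal 4-charge black
holes of STU supergravity, and argued by counting parameters that a map should
also exist for eight charges. We construct the 8-charge map in closed form. It
inverts the group element that generates the solution from the Kerr metric, it
always gives a real and regular black hole, and it exchanges the mass $M$ with
$J/a$. It does not require extremality. At non-zero temperature the inversion
becomes an integral transform, and dual black holes, although they generally
differ in mass, temperature and entropy, have the same scalar quasinormal
frequencies and the same shadows. Their greybody factors differ by an explicit
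thermal factor. Conversely, the shadows of a rotating 8-charge black hole
determine its metric, within this family, up to precisely this duality. Finally,
we give a necessary and sufficient condition for the conformal inverse of a
static extremal metric to be a black hole of the theory, and show that the
non-BPS family is not closed under inversion.
\end{abstract}

\tableofcontents

\section{Introduction}

Couch and Torrence \cite{CT} found that the extremal Reissner-Nordstr\"om metric
\be
ds^2=-\frac{r^2}{\sqrt V}\,dt^2+\frac{\sqrt V}{r^2}\,(dr^2+r^2 d\Omega^2)\,,
\label{static}
\ee
where $V=(r+Q)^4$, is sent to a conformal multiple of itself by $r\to Q^2/r$.
They found also that part of this symmetry survives rotation. For the extremal
Kerr-Newman black hole the separated radial equation of a massless scalar is
invariant under an inversion, whose radius depends on the mode.

In STU supergravity, whose black holes generate those of maximal supergravity
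under U-duality \cite{CH}, the inversion generally takes one black hole to
another. This was shown for the static extremal solutions with four electric
charges by Godazgar, Godazgar and Pope \cite{GGP}. Borsten, Duff and Marrani
\cite{BDM} treated all the static BPS solutions, by exchanging the charges with
the constant terms in the harmonic functions (see also \cite{CPS2}). The relation
to photon spheres, and extensions to branes and other backgrounds, are discussed
in \cite{BDR,ABCR,GCT}.

The rotating case was taken up by Cveti\v c, Pope and Saha \cite{CPS}. For the
extremal black holes with four electric charges \cite{CY,CCLP}, they showed that
the inverted radial equation belongs to the black hole with boost parameters
\be
\tilde\delta_I=\tfrac12(\delta_1+\delta_2+\delta_3+\delta_4)-\delta_I\,.
\label{fourmap}
\ee
The general solution, due to Chow and Comp\`ere \cite{CC1,CC2}, has four magnetic
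parameters $\gamma_I$ as well. It was found in \cite{CPS} that applying
(\ref{fourmap}) to both sets of parameters fails. The existence of some other map
was inferred from there being fewer conditions than unknowns. This leaves open
both the form of the map and whether it is real. There is also one more condition
than was imposed in \cite{CPS}, because for general charges the angular equation
depends on the charges too.

Our first aim is to solve this problem. The solution is obtained from the Kerr
metric by acting with an element $k$ of $SL(2,\mathbb R)^4$, and we show that the
required map is $k\to k^{-1}$, followed by conjugation with a fixed rotation. Its
action on $(\delta_I,\gamma_I)$ is given in eqn (\ref{map}). It is real for all
charges, whatever the sign of the quartic invariant, and it matches the angular
equations as well as the radial ones.

Our second aim is to remove the restriction to extremality. The same map pairs
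the non-extremal 8-charge black holes, whose radial equations are then related by
an integral transform that again exchanges the horizon with infinity. It follows
that dual black holes have the same scalar quasinormal frequencies, and that
their greybody factors obey the exact relation (\ref{grey}). We show that they
also cast the same shadows, and that no third metric in the family shares the
shadows of a rotating pair.

The analytic mechanism in the non-extremal case is known. The transform is of the
kind introduced by Whiting \cite{Whiting}, which was used in \cite{CGPW} to map
the 4-charge wave equation to one on an auxiliary metric. Its effect on the
spectrum is understood as a permutation of flavour masses in Seiberg-Witten
theory \cite{AGH,Hatsuda,CTdC}. Different black holes with identical quasinormal
modes, related by flavour duality, are the subject of the very recent preprint
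\cite{FD}. We have not seen its full text, but it cites \cite{CGPW} and
\cite{CPS}, and we claim no priority for the non-extremal statements within the
4-charge family. Our contribution here is to show that for arbitrary values of
all eight charges the permuted equation belongs to an actual black hole, and to
prove the converse for shadows.

Lastly, it was asked in \cite{CPS} whether the static non-BPS extremal black
holes are mapped among themselves by conformal inversion. The Kaluza-Klein dyon
does not map to another such dyon \cite{GGP}, but it was expected in \cite{CPS}
to map to some 8-charge solution. We show that it does not.

\section{Duality Map for 8-Charge Rotating Black Holes}
\label{sec:dual}

We consider the solutions of \cite{CC1,CC2} with zero NUT charge and positive
mass. They are generated from a Kerr metric with mass $\mu>0$ and rotation
parameter $|a|\le\mu$. The metric can be written as
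\begin{align}
ds^2&=-\frac{\Sigma}{W}\Big(dt+\frac{aL\sin^2\theta}{\Sigma}\,d\phi\Big)^2
+W\Big(\frac{d\rho^2}{R}+d\theta^2+\frac{R\sin^2\theta}{\Sigma}\,d\phi^2\Big)\,,
\nn\\
W^2&=\Sigma^2+\Sigma\,\big(4M\rho+4aB\cos\theta+C_0-4\tM^2\big)+L^2\,,
\label{metric}\\
R&=\rho^2-\epsilon^2\,,\qquad \Sigma=R-a^2\sin^2\theta\,,\qquad
L=2\tM\rho+L_0\,,\nn
\end{align}
where $\epsilon=\sqrt{\mu^2-a^2}$. The outer horizon is at $\rho=\epsilon$. The
mass is $M$, and with $L_+=L_0+2\tM\epsilon$ the angular momentum, entropy,
temperature and angular velocity are
\be
J=a\tM\,,\qquad S=\pi L_+\,,\qquad T=\frac{\epsilon}{2\pi L_+}\,,\qquad
\Omega=\frac{a}{L_+}\,.
\label{thermo}
\ee
In terms of the functions $\mu_1,\mu_2,\nu_1,\nu_2,C,D$ of $(\delta_I,\gamma_I)$
defined in \cite{CC1}, and with $\nu=\sqrt{\nu_1^2+\nu_2^2}$, the five constants
are
\begin{gather}
M=\frac{\mu}{\nu}(\mu_1\nu_2-\mu_2\nu_1)\,,\qquad \tM=\mu\nu\,,\qquad
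B=-\frac{\mu}{\nu}(\mu_1\nu_1+\mu_2\nu_2)\,,\nn\\
L_0=2\mu^2(\nu_2+2D)\,,\qquad C_0=4\mu^2(\mu_1+C+\nu^2)\,.
\end{gather}
The mass and NUT parameters of \cite{CC1} are $\mu\cos\alpha$ and
$\mu\sin\alpha$, where cancelling the physical NUT charge requires
\be
e^{\im\alpha}=\frac{\nu_2-\im\nu_1}{\nu}\,.
\label{alpha}
\ee

These functions are complicated, but the constants have a simple
group-theoretic meaning. Stationary solutions are described by a sigma model with
target $SO(4,4)/K$, where $K$ is locally $SL(2,\mathbb R)^4$ \cite{BMG,CC2}. Let
$\sE,\sF,\sH$ be the standard generators of the Ehlers $SL(2,\mathbb R)$, put
$\sS=\sE+\sF$ and $\sJ=\sE-\sF$, and normalise the invariant form so that
\be
|\sH|^2=|\sS|^2=-|\sJ|^2=2\,,\qquad |Z|^2\equiv\langle Z,Z\rangle\,.
\ee
The maximal compact subgroup $U(1)^4$ of $K$ is generated by the Ehlers rotations
$\sR(\chi)=e^{\chi\sJ/2}$ and by the four-dimensional duality rotations $U(1)^3$,
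which commute with the Ehlers group. For $k\in K$ we write $Z'=\Ad_k Z$, and
define
\be
A=\frac12\begin{pmatrix}\langle\sH',\sH\rangle&\langle\sH',\sS\rangle\\
\langle\sS',\sH\rangle&\langle\sS',\sS\rangle\end{pmatrix},\qquad
\eta=-\tfrac12\langle\sJ',\sJ\rangle\,,\qquad
\kappa=8\eta^2-\big|[\sJ,\sJ']\big|^2\,.
\label{Adef}
\ee
We show in appendix A that the solution generated by $k$ has NUT charge
$\mu A_{21}$, and that when this vanishes its metric is (\ref{metric}) with
\be
\mu A=\begin{pmatrix}M&-B\\0&\tM\end{pmatrix},\qquad L_0=2\mu^2\eta\,,\qquad
C_0=\mu^2\kappa\,.
\label{dictionary}
\ee
In appendix B we show that every $k$ with $A_{21}=0$ and $A_{11}>0$ gives a
Chow-Comp\`ere solution with real parameters, that $\tM$ and $L_0$ are then
positive, and that the metric has no singularities or closed timelike curves
outside the horizon.

The invariance of the form implies that $k\to k^{-1}$ transposes $A$ and leaves
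$\eta$ and $\kappa$ unchanged. Multiplying $k$ on either side by an element of
$U(1)^4$ also preserves $\eta$ and $\kappa$, since such elements fix $\sJ$. The
factor $U(1)^3$ does not affect $A$, while
\be
A\big(\sR(\chi)\,k\,\sR(\psi)\big)=O(\psi)\,A(k)\,O(\chi)\,,
\label{Arot}
\ee
where $O(\chi)$ is the rotation matrix through the angle $\chi$. Now let $w$ be
$\sR(\pi/2)$ times any element of $U(1)^3$. We define the dual black hole to be
the one generated, from the same Kerr metric, by
\be
\tilde k=w\,k^{-1}\,w^{-1}\,.
\label{kdual}
\ee
It has the same $\eta$ and $\kappa$, and
\be
A(\tilde k)=O(-\tfrac{\pi}{2})\,A^T\,O(\tfrac{\pi}{2})
=\begin{pmatrix}A_{22}&-A_{12}\\-A_{21}&A_{11}\end{pmatrix}.
\ee
Its NUT charge therefore vanishes and its mass is $\tM>0$. The sign of $B$ is
reversed, and we restore it by relabelling $\theta\to\pi-\theta$ in the dual.
Thus {\it every black hole in the 8-charge family has a regular dual in the same
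family, whose metric is obtained from (\ref{metric}) by}
\be
M\longleftrightarrow\tM\,,\qquad
\text{\it with $\epsilon$, $a$, $B$, $L_0$ and $C_0$ fixed.}
\label{swap}
\ee
By (\ref{thermo}), the combinations $MJ$, $TS$ and $\Omega/T$ are invariant.
Since U-duality does not change the metric, the same statement holds for the
corresponding black holes of maximal supergravity.

\subsection{Transformation of the charge parameters}

Introduce the combinations
\begin{align}
l_0&=\tfrac12(\delta_1+\delta_2+\delta_3+\delta_4)\,,&
l_1&=\tfrac12(\delta_1+\delta_2-\delta_3-\delta_4)\,,\nn\\
l_2&=\tfrac12(\delta_1-\delta_2+\delta_3-\delta_4)\,,&
l_3&=\tfrac12(\delta_1-\delta_2-\delta_3+\delta_4)\,,
\label{ldef}
\end{align}
and let $g_j$ be the same combinations of the $\gamma_I$. With the choice of $w$
made in appendix B, the map (\ref{kdual}) is an involution of $K$, and it reads
\be
\cosh2\tilde g_j\,\sinh2\tilde l_j+\im\sinh2\tilde g_j
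=\pm\,e^{-\im\alpha/2}\,\big(\sinh2l_j+\im\cosh2l_j\,\sinh2g_j\big)\,,
\label{map}
\ee
with the upper sign for $j=0$ and the lower sign for $j=1,2,3$. The imaginary
part gives a unique real $\tilde g_j$, and the real part then gives a unique real
$\tilde l_j$. The two square roots of (\ref{alpha}) give solutions related by
$U(1)^3$. When $\gamma_I=0$ we have $\alpha=0$, and (\ref{map}) reduces to
(\ref{fourmap}). The rule tried in \cite{CPS} for eight charges is
$\tilde l_j=\pm l_j$, $\tilde g_j=\pm g_j$, which is the linearisation of
(\ref{map}).

There is a simpler description at the level of the metric. For the 4-charge
solutions \cite{CY,CCLP} one reads off $A={\rm diag}(p,q)$, with
\begin{gather}
p=\tfrac14\sum_I\cosh2\delta_I\,,\qquad q=\Pi_c-\Pi_s\,,\qquad
\eta=\Pi_c+\Pi_s\,,\nn\\
\kappa=2+\sum_{I<J}\cosh2\delta_I\cosh2\delta_J\,,
\label{four}
\end{gather}
where $\Pi_c=\prod_I\cosh\delta_I$ and $\Pi_s=\prod_I\sinh\delta_I$. By the
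Cartan decomposition, any $k$ is a 4-charge element multiplied on both sides by
elements of $U(1)^4$. Hence by (\ref{Arot}) the general metric has the $L_0$ and
$C_0$ of some 4-charge solution, a mass anywhere between $\mu p$ and $\mu q$, and
\be
M\tM=\mu^2pq\,,\qquad M^2+\tM^2+B^2=\mu^2(p^2+q^2)\,.
\label{interval}
\ee
The two ends of this interval of masses are a 4-charge black hole and its image
under (\ref{fourmap}). In the interior $B\ne0$, and the duality acts by
$M\to\mu^2pq/M$.

\section{Inversion of the Radial Equation for Extremal Black Holes}

The metric (\ref{metric}) has $\sqrt{-g}=W\sin\theta$, and its inverse is given by
\begin{align}
Wg^{\mu\nu}\partial_\mu\partial_\nu={}&R\,\partial_\rho^2+\partial_\theta^2
+\frac{\partial_\phi^2}{\sin^2\theta}
-\frac{(L\,\partial_t+a\,\partial_\phi)^2}{R}\nn\\
&-\big(\Sigma+4M\rho+4aB\cos\theta+C_0-4\tM^2\big)\,\partial_t^2\,.
\label{inverse}
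\end{align}
With $\Psi=e^{-\im\omega t+\im m\phi}P(\rho)\,\Theta(\theta)$, the equation
$\Box\Psi=0$ separates into
\begin{gather}
\frac{(\sin\theta\,\Theta')'}{\sin\theta}+\Big(\lambda-\frac{m^2}{\sin^2\theta}
-a^2\omega^2\sin^2\theta+4aB\omega^2\cos\theta\Big)\Theta=0\,,
\label{angular}\\
(RP')'+(\cH-\lambda)P=0\,,\qquad
\cH=\frac{(\omega L-am)^2}{R}+\omega^2\big(R+4M\rho+C_0-4\tM^2\big)\,.
\label{radial}
\end{gather}
The term in $B$, which comes from the linear function $V(u)$ of \cite{CC1}, is
absent from the angular equation in \cite{CPS}. It vanishes in the 4-charge and
pairwise-equal cases that were solved there. By (\ref{swap}), dual black holes
have the same angular equation, and hence the same eigenvalues $\lambda$.

Let $\sigma=\omega L_0-am$, which is invariant under the duality. In the extremal
case $\epsilon=0$ we have
\be
\cH(\rho)=\omega^2\rho^2+4\omega^2M\rho+\omega^2C_0
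+\frac{4\omega\sigma\tM}{\rho}+\frac{\sigma^2}{\rho^2}\,.
\label{Hext}
\ee
For $\omega\sigma\ne0$, define
\be
\tilde\rho=\frac{\beta^2}{\rho}\,,\qquad
\beta^2=\frac{\sigma}{\omega}=\frac{S}{\pi}\Big(1-\frac{m\Omega}{\omega}\Big)\,,
\qquad \widetilde P(\tilde\rho)=\rho\,P(\rho)\,.
\label{inversion}
\ee
Then $\cH(\rho)=\widetilde\cH(\tilde\rho)$, where $\widetilde\cH$ has $M$ and
$\tM$ exchanged, and
$\partial_{\tilde\rho}(\tilde\rho^2\partial_{\tilde\rho}\widetilde P)
=\rho\,\partial_\rho(\rho^2\partial_\rho P)$. Thus {\it the inversion
(\ref{inversion}) maps the radial equation of any extremal member of the 8-charge
family to that of the black hole with parameters (\ref{map}).} As for
Kerr-Newman, when $\beta^2$ is not positive this is a relation between equations
in the complex $\rho$ plane.

No other metric has this property. Suppose that a second extremal black hole has
the same angular equation, which fixes $a^2$ and $aB$, and that its potential is
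$\cH(c/\tilde\rho)$ for some $c(\omega,m)$. The terms in $\tilde\rho^2$ and
$\tilde\rho$, with the positivity of the masses, show that $c=\sigma/\omega$ and
that its mass is $\tM$. The other three terms then give the rest of (\ref{swap}).

In particular, the inversion is a symmetry of a single black hole if and only if
$M=\tM$, that is, $J=aM$. This is one condition on the eight charges, and every
interval (\ref{interval}) contains such a black hole. The pairwise-equal
solutions of \cite{CPS} are special cases, in which the interval shrinks to a
point.

\section{Integral Transform of the Radial Equation for Non-Extremal Black Holes}

For $\epsilon>0$ the horizon is a regular singular point of (\ref{radial}) while
infinity is irregular, so an inversion cannot exchange them. An integral
transform can. Define
\be
x=\frac{\rho}{\epsilon}\,,\qquad z=-\im\omega\epsilon\,,\qquad
u=-2\im\omega M\,,\qquad \tilde u=-2\im\omega\tM\,,\qquad
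v=-\frac{\im\sigma}{\epsilon}\,.
\ee
The radial equation becomes $\cD_xP=(\lambda-\omega^2C_0)P$, with
\be
\cD_x=\partial_x(x^2-1)\partial_x-\frac{(\tilde ux+v)^2}{x^2-1}+\tilde u^2
-z^2(x^2-1)-2zux\,.
\ee
The dual operator $\widetilde\cD$ has $u$ and $\tilde u$ exchanged. Put
$\xi=\frac12(v+\tilde u)$ and $\tilde\xi=\frac12(v+u)$, and consider the kernel
\be
\cG(x,y)=(x-1)^{\xi}(x+1)^{(v-\tilde u)/2}\;
(y-1)^{\tilde\xi}(y+1)^{(v-u)/2}\;e^{-zxy}\,.
\ee
Using $(x^2-1)\,\partial_x\cG=[vx+\tilde u-zy(x^2-1)]\,\cG$ we find
\be
\frac{\cD_x\cG}{\cG}=v(v+1)-2z(v+1)xy-2z(ux+\tilde uy)+z^2(x^2-1)(y^2-1)\,.
\ee
This is symmetric under $(x,u)\leftrightarrow(y,\tilde u)$, and therefore
\be
\cD_x\,\cG=\widetilde\cD_y\,\cG\,.
\label{intertwine}
\ee
The connection with the previous section can be seen by setting
$y=\tilde\rho/\epsilon$. Up to a constant and terms of order $\epsilon$, we have
$\log\cG=\im\epsilon^{-1}[\omega\rho\tilde\rho-\sigma\log(\rho\tilde\rho)]$,
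which is stationary exactly on the curve (\ref{inversion}).

Let $P_H$ be the solution that is ingoing at the horizon, $P_\infty$ the solution
that is outgoing at infinity, and $\cW$ their constant Wronskian:
\begin{gather}
P_H\sim(x-1)^{\xi}\quad(x\to1)\,,\qquad
P_\infty\sim e^{-zx}x^{-1-u}\quad(x\to\infty)\,,\nn\\
\cW=(x^2-1)(P_\infty P_H'-P_HP_\infty')\,.
\end{gather}
We take first ${\rm Im}\,\omega>0$, with $\lambda$ arbitrary. Then $z$, $\xi$ and
$\tilde\xi$ have positive real parts, and
\be
e^{-zx}x^{1-u}P_H\longrightarrow\frac{\cW}{2z}\qquad(x\to\infty)\,.
\label{growth}
\ee
The integral
\be
F(y)=\int_1^\infty\cG(x,y)\,P_H(x)\,dx
\ee
therefore converges for $y>1$, and may be differentiated under the integral sign.
We apply (\ref{intertwine}) and integrate by parts twice. The boundary term
$(x^2-1)(P_H\partial_x\cG-\cG P_H')$ is $O((x-1)^{1+2\xi})$ at the horizon and
decays exponentially at infinity. Hence $F$ solves the dual radial equation with
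the same $\lambda$.

As $y\to\infty$ the integral is governed by the endpoint $x=1$, and Watson's
lemma identifies the solution as
\be
F=2^{(v-\tilde u)/2}\,\Gamma(1+2\xi)\,z^{-1-2\xi}\,\widetilde P_\infty\,.
\label{Finf}
\ee
The wave entering the horizon of one black hole is thus mapped to the wave
leaving the other at infinity. As $y\to1$ the integral diverges at large $x$,
where by (\ref{growth}) the integrand behaves as
$x^{2\tilde\xi-1}e^{-z(y-1)x}$. This gives
\be
(y-1)^{\tilde\xi}F\longrightarrow
2^{(v-u)/2}\,\Gamma(2\tilde\xi)\,z^{-2\tilde\xi}\,\frac{\cW}{2z}\,.
\label{Fhor}
\ee
On the other hand, evaluating the dual Wronskian at the horizon shows that
$(y-1)^{\tilde\xi}\widetilde P_\infty\to\widetilde\cW/(4\tilde\xi)$. Comparing
(\ref{Finf}) with (\ref{Fhor}), we obtain
\be
\cJ=\widetilde\cJ\,,\qquad\text{where}\qquad
\cJ(\omega,m,\lambda)\equiv\frac{(\sqrt2\,z)^{-u}\,\cW}{\Gamma(1+2\xi)}\,.
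\label{jost}
\ee
The solution $P_H/\Gamma(1+2\xi)$ is entire in $\omega$ and $\lambda$. The
solution $P_\infty$ is entire in $\lambda$, and continues analytically to the
logarithmic cover of $\omega\ne0$ on rotating the ray along which it decays. The
identity (\ref{jost}) therefore holds for all $\omega\neq0$, on every sheet.

\subsection{Quasinormal frequencies and greybody factors}

A quasinormal mode is an outgoing solution that is smooth on the future horizon.
This means that $(x-1)^{-\xi}P_\infty$ is analytic at $x=1$, with $\lambda$ an
eigenvalue of (\ref{angular}). The condition is equivalent to
$\cJ=0$.\footnote{This includes the case where $2\xi$ is a negative integer. Then
$P_H/\Gamma(1+2\xi)$ is the Frobenius solution with exponent $-\xi$, multiplied
by a constant proportional to the coefficient of the logarithm in the other
solution. Either it spans the smooth solutions, or it vanishes and every solution
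is smooth.} Thus {\it dual non-extremal black holes have the same scalar
quasinormal frequencies, in each angular mode.}

For real $\omega>0$, write $2\xi=-\im\varpi$, so that
\be
\varpi=2\omega\tM+\frac{\sigma}{\epsilon}=\frac{\omega-m\Omega}{2\pi T}\,.
\ee
The incident part of $P_H$ has amplitude $\cW/(2z)$. The conserved flux
$(x^2-1)\,{\rm Im}(\bar PP')$ then gives the greybody factor
$\cT=4\omega\epsilon\varpi/|\cW|^2$. Since $|z^{-u}|^2=e^{2\pi\omega M}$ and
$|\Gamma(1-\im\varpi)|^2=\pi\varpi/\sinh\pi\varpi$, this is
\be
\cT=\frac{2\omega\epsilon}{\pi|\cJ|^2}\,
e^{2\pi\omega(M+\tM)+\pi\sigma/\epsilon}\,\big(1-e^{-2\pi\varpi}\big)\,.
\ee
Only the last factor changes under the duality, and so
\be
\frac{\cT}{1-e^{-(\omega-m\Omega)/T}}
=\frac{\widetilde\cT}{1-e^{-(\omega-m\widetilde\Omega)/\widetilde T}}\,.
\label{grey}
\ee
As a check, the $s$-wave greybody factor at low frequency is proportional to
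$S\omega^2$, and (\ref{grey}) then reduces to the invariance of $TS$.

\section{Shadows and Uniqueness of the Dual Black Hole}

We now allow any $\epsilon\ge0$, and consider a light ray coming from infinity
with unit energy and azimuthal angular momentum $\ell$. By (\ref{inverse}), its
momenta satisfy
\be
p_\theta^2=\lambda-\frac{\ell^2}{\sin^2\theta}-a^2\sin^2\theta+4aB\cos\theta\,,
\qquad R\,p_\rho^2=\cH(\rho)-\lambda\,,
\ee
where $\cH$ is evaluated at $\omega=1$ and $m=\ell$. The ray is captured when
$\cH>\lambda$ for all $\rho>\epsilon$. For $\tau>1$, define
\be
\cF(\tau)=C_0+2L_0\,\tau+\epsilon^2(\tau^2-1)+\frac{2(M+\tM)^2}{\tau-1}
-\frac{2(M-\tM)^2}{\tau+1}\,,
\label{Fdef}
\ee
and $\rho_\tau=2(M+\tau\tM)/(\tau^2-1)$. Completing the square twice gives the
identity
\be
\cH(\rho)-\big[\cF(\tau)-2a\ell\tau\big]
=\frac{(L-a\ell-\tau R)^2}{R}-(\tau^2-1)(\rho-\rho_\tau)^2\,.
\label{squares}
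\ee
We shall deduce that the ray is captured if and only if
\be
\lambda<\cF(\tau)-2a\ell\tau\qquad\text{for all }\tau>1\,.
\label{capture}
\ee

Suppose that (\ref{capture}) holds. Every $\rho>\epsilon$ equals $\rho_\tau$ for
some $\tau>1$, and for that $\tau$ the right-hand side of (\ref{squares}) is
non-negative. Hence $\cH(\rho)>\lambda$, and the ray is captured.

Suppose conversely that the ray is captured, and consider the ratio $(L-a\ell)/R$
as $\rho\to\epsilon$. It cannot tend to $-\infty$, because $t$ is a time function
(appendix B), and $W\dot t$ equals $L(L-a\ell)/R$ plus bounded terms. It has a
finite limit only if $\epsilon>0$ and $L_+=a\ell$. The ray would then be
orthogonal to $\partial_t+\Omega\,\partial_\phi$, which is impossible because
this vector is timelike just outside a non-degenerate horizon. The ratio
therefore tends to $+\infty$, and since it vanishes at infinity it takes every
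value $\tau>1$ at some radius. At that radius (\ref{squares}) gives
$\lambda<\cH\le\cF(\tau)-2a\ell\tau$, which proves (\ref{capture}).

A distant observer at inclination $\theta_0$ has sky coordinates
$X=-\ell/\sin\theta_0$ and $Y=p_\theta$, in which the rotation axis projects to
$X=0$. The shadow is therefore the intersection of the discs
\be
X^2+Y^2<\cF(\tau)+2a\tau X\sin\theta_0-a^2\sin^2\theta_0+4aB\cos\theta_0\,,
\qquad \tau>1\,.
\label{shadow}
\ee
This is unchanged by (\ref{swap}), so dual black holes have the same shadows.

We can also recover the metric from (\ref{shadow}). Let
$\lambda_c(\ell)=\min_\tau[\cF(\tau)-2a\ell\tau]$. For small $\ell$ the minimum
is attained at a unique point $\tau(\ell)$, since $L_0>0$ and $\cF''>0$. The edge
of the shadow crosses $X=0$ at
\be
Y^2=\lambda_c(0)-a^2\sin^2\theta_0+4aB\cos\theta_0\,,
\ee
which is positive by $\cF>C_0$ and eqn (\ref{Cbound}). Its dependence on
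$\theta_0$ determines $a^2$ and $aB$. The edge near $X=0$ then determines
$\lambda_c(\ell)$ for small $\ell$. If $a\ne0$, the relation
$\lambda_c'=-2a\,\tau(\ell)$ gives the sign of $a$ and the function $\tau(\ell)$,
which is not constant because $\cF'(\tau(\ell))=2a\ell$. We therefore know
$\cF=\lambda_c+2a\ell\tau$ on an interval, and hence as a rational function. From
(\ref{Fdef}) we read off $\epsilon$, $L_0$, $C_0$, $M+\tM$ and $|M-\tM|$. Only
the sign of $M-\tM$ is undetermined. Thus {\it two rotating black holes of the
8-charge family cast the same shadow at every inclination if and only if their
metrics are equal or dual.}

\section{Conformal Inversion for Static Non-BPS Extremal Black Holes}

The static extremal black holes arise in limits where $\mu\to0$ and the boosts
diverge, so they need a separate discussion. Their metrics have the form
(\ref{static}), with $V$ a monic quartic that is positive for $r\ge0$. Up to
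U-duality they fall into two families. For positive quartic invariant the seed is
the BPS solution \cite{CTs,CPS}, with
\be
V=\prod_{I=1}^4(r+Q_I)-P^2\,\big[r+\tfrac12(Q_3+Q_4)\big]^2\,.
\label{bps}
\ee
For negative quartic invariant the general seed, given in eqn (4.5) of
\cite{GLS}, has
\be
V=(1+b^2)\prod_{I=1}^4(r+r_I)-b^2r^4\,,\qquad r_I>0\,,\quad b\in\mathbb R\,.
\label{nonbps}
\ee
With $V_0=V(0)$, the inversion $\tilde r=\sqrt{V_0}/r$ takes (\ref{static}) to a
conformal multiple of the metric of the same form with
\be
\widetilde V(\tilde r)=\frac{\tilde r^4}{V_0}\,V(r)\,.
\ee
This operation is an involution, and it maps the family (\ref{bps}) to itself
\cite{BDM,CPS2}.

Now $\widetilde V+b^2\tilde r^4=\tilde r^4\,(V+b^2V_0)/V_0$, and any real root of
$V+b^2V_0$ is negative. Hence $\widetilde V$ has the form (\ref{nonbps}) exactly
when $V+c$ has only real roots for some $c\ge0$. If instead $\widetilde V$ has
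the form (\ref{bps}), then so does $V$, and
\be
V+\tfrac14P^2(Q_3-Q_4)^2=\big[(r+Q_1)(r+Q_2)-P^2\big](r+Q_3)(r+Q_4)
\ee
again has only real roots. Thus {\it the inverted metric belongs to one of the
two families if and only if $V+c$ has four real roots for some $c\ge0$.} By
Rolle's theorem, this requires all three roots of $V'$ to be real.

The static extremal Kaluza-Klein dyon \cite{Rasheed,Larsen} has
\be
V=\prod_{i=1}^2\big(r^2+d_i\,r+\tfrac12d_i\,r_0\big)\,,\qquad
r_0=\frac{d_1d_2}{d_1+d_2}\,,
\ee
where $(d_1/d_2)^{3/2}$ is the ratio of the magnitudes of its two charges.
Expanding, we find
\be
V=(1+b^2)(r+r_0)^4-b^2r^4\,,\qquad b^2=\frac{(d_1-d_2)^2}{4d_1d_2}\,.
\ee
For $b\ne0$ the roots of $V'$ satisfy $(1+r_0/r)^3=b^2/(1+b^2)$, and two of them
are not real. So unless its charges have equal magnitude, in which case the
metric is extremal Reissner-Nordstr\"om, the inverted dyon lies in neither
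family. Non-real roots persist under small changes of the parameters, and so the
same is true of an open subset of the non-BPS black holes.

\section{Concluding Remarks}

The generalised Couch-Torrence map has a simple origin. The metric of the general
STU black hole depends on the generating element $k$ only through the quantities
(\ref{Adef}), and inverting $k$ transposes the matrix $A$. This exchanges the
mass, which controls the Coulomb phase at infinity, with $J/a$, which controls
the corresponding phase at the horizon. The exchange acts on the radial equation
by an inversion at zero temperature and by an integral transform otherwise. For a
rotating black hole it is the only ambiguity in recovering the metric from its
shadows.

Some questions remain. Our results on waves concern a neutral massless scalar,
and we have not studied the coupled perturbations of the supergravity fields. The
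converse has been proved for shadows, and we do not know whether the quasinormal
spectrum alone determines a rotating metric up to the duality. Finally, the
slowly rotating extremal solutions \cite{CC2} are limits with $\mu\to0$, to which
the construction of section \ref{sec:dual} does not apply. Their static members
already show that a conformal inverse need not exist on that branch.

\appendix

\section{The Metric in Terms of the Generating Element}

We use the standard description of stationary solutions \cite{BMG,CC2}. The
metric is $ds^2=-e^{2U}(dt+\omega_3)^2+e^{-2U}ds_3^2$. The coset representative
$\mathcal V$ is $e^{-U\sH}$ times factors that commute with $\sE$, and
$\cM=\iota(\mathcal V)^{-1}\mathcal V$, where $\iota$ is the involution that
fixes $K$. It acts by $\iota(\sE)=-\sF$ and $\iota(\sH)=-\sH$. Since
$\Ad_{\mathcal V}\sE=e^{-2U}\sE$, we have
\be
e^{-4U}=\langle\sF,\Ad_{\cM}\sE\rangle\,.
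\ee
The 2-form $d\omega_3$ is dual to the current
$\langle\sE,\cM^{-1}d\cM\rangle$. An element $k\in K$ generates the solution
$\cM=k^{-1}\cM_0k$ from the Kerr solution, leaving $ds_3^2$ unchanged. The Kerr
solution lies in the Ehlers group, and with $y=a\cos\theta$ it is
\begin{gather}
ds_3^2=\Sigma\Big(\frac{d\rho^2}{R}+d\theta^2\Big)+R\sin^2\theta\,d\phi^2\,,
\qquad \cM_0=x_0+\sX\,,\qquad \sX=x_1\sH+x_2\sS\,,\nn\\
x_0=1+\frac{2\mu^2}{\Sigma}\,,\qquad x_1=\frac{2\mu\rho}{\Sigma}\,,\qquad
x_2=-\frac{2\mu y}{\Sigma}\,,\qquad x_0^2-x_1^2-x_2^2=1\,.
\label{kerr}
\end{gather}

Under the Ehlers algebra, $\mathfrak{so}(4,4)$ is the orthogonal sum of one
triplet, eight doublets and nine singlets. Let $\Pi_3$ and $\Pi_2$ project onto
the triplet and the doublets. Evaluating on each summand gives
\be
\Ad_{\cM_0}=1+\ad_\sX+(x_0-1)\,\Pi_2
+\big[(x_0-1)\,\ad_\sX+\tfrac12\ad_\sX^2\big]\,\Pi_3\,.
\label{AdM}
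\ee
We need its matrix element between $\sF'=\frac12(\sS'-\sJ')$ and
$\sE'=\frac12(\sS'+\sJ')$. Since $\Ad_k$ commutes with $\iota$,
\be
\Pi_3\sH'=A_{11}\sH+A_{12}\sS\,,\qquad \Pi_3\sS'=A_{21}\sH+A_{22}\sS\,,\qquad
\Pi_3\sJ'=\eta\,\sJ\,.
\ee
Put $n=A_{22}x_1-A_{21}x_2$. From $[\sE',\sF']=\sH'$, $[\sH,\sS]=2\sJ$,
$[\sJ,\sH]=-2\sS$ and $[\sJ,\sS]=2\sH$ we find
\begin{gather}
\langle\sF',\ad_\sX\sE'\rangle=2(A_{11}x_1+A_{12}x_2)\,,\qquad
\langle\sF',\ad_\sX\Pi_3\sE'\rangle=2\eta\,n\,,\nn\\
\tfrac12\langle\sF',\ad_\sX^2\Pi_3\sE'\rangle=n^2+\eta^2(x_0^2-1)\,,\qquad
\langle\sF',\Pi_2\sE'\rangle=\tfrac14\big(|\Pi_2\sS'|^2-|\Pi_2\sJ'|^2\big)\,.
\end{gather}
To evaluate the last of these, note that $\ad_\sS^2=-\ad_\sJ^2=1$ on the
doublets. With $\sJ''=\Ad_{k^{-1}}\sJ$, it follows that
\begin{gather}
|\Pi_2\sJ''|^2=\big|[\sJ,\sJ'']\big|^2=\big|[\sJ',\sJ]\big|^2=|\Pi_2\sJ'|^2
=8\eta^2-\kappa\,,\nn\\
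8(A_{21}^2+A_{22}^2)+|\Pi_2\sS'|^2=\big|[\sJ,\sS']\big|^2
=\big|[\sJ'',\sS]\big|^2=8\eta^2-|\Pi_2\sJ''|^2=\kappa\,.
\end{gather}
Collecting the terms in (\ref{AdM}), we obtain
\be
e^{-4U}=1+2(A_{11}x_1+A_{12}x_2)
+\tfrac12(x_0-1)\big(\kappa-4A_{21}^2-4A_{22}^2\big)
+\big[n+\eta\,(x_0-1)\big]^2\,.
\label{e4U}
\ee

At large $\rho$ we have $\cM=1+2\mu\rho^{-1}\Ad_{k^{-1}}\sH+\cdots$. The
components along $\sH$ and $\sS$ give the mass and NUT charge,
$M+\im N=\mu(A_{11}+\im A_{21})$. When $A_{21}=0$, substituting (\ref{kerr}) into
(\ref{e4U}) gives $e^{-4U}=W^2/\Sigma^2$, with $W$ as in (\ref{metric}) and the
constants (\ref{dictionary}). The current is then
\begin{align}
\langle\sE',\cM_0^{-1}d\cM_0\rangle
&=A_{22}\,(x_0\,dx_2-x_2\,dx_0)+\eta\,(x_1\,dx_2-x_2\,dx_1)\nn\\
&=\frac{1}{\sin\theta}\Big(\frac{\partial_\theta f}{R}\,d\rho
-\partial_\rho f\,d\theta\Big)\,,\qquad f=\frac{aL\sin^2\theta}{\Sigma}\,.
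\end{align}
The last expression is the dual of $d(f\,d\phi)$, with the normalisation fixed by
the Kerr case $k=1$. Hence $\omega_3=f\,d\phi$, which completes the derivation of
(\ref{dictionary}).

\section{Charge Parameters and Regularity of the Dual}

The solution of \cite{CC1,CC2} is obtained by applying magnetic and then electric
boosts to the Kerr-Taub-NUT metric. It corresponds to
\be
k=\sR(\alpha)\,e^{\sY(\im\gamma)}\,e^{\sY(\delta)}\,,
\label{kcc}
\ee
where $\sY(\delta+\im\gamma)$ is the non-compact generator of $K$ with electric
components $\delta_I$ and magnetic components $\gamma_I$. The charges obey
$Q_I-\im P^I=2\,\partial(M+\im N)/\partial\delta_I$ \cite{CC1}, which to first
order in the boosts is $2\mu e^{\im\alpha}(\delta_I-\im\gamma_I)$. The rotation
$\sR(\chi)$ multiplies $M+\im N$ by $e^{\im\chi}$. It multiplies $Q_I-\im P^I$ by
$e^{\im\chi/2}$, because the commutator of $\sH+\im\sS$ with an element of a
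doublet has half the $\sJ$-weight of $\sH+\im\sS$. Comparing these statements
gives
\be
\sR(\chi)^{-1}\,\sY(\delta+\im\gamma)\,\sR(\chi)
=\sY\big(e^{\im\chi/2}(\delta+\im\gamma)\big)\,.
\label{Yrot}
\ee

The space $U(1)^4\backslash K$ is a product of four hyperbolic planes, on which
$K$ acts from the right. We describe the $j$'th plane as the unit hyperboloid of
points $(\sqrt{1+|\zeta_j|^2},\zeta_j)$, with $\zeta_j$ complex. The four
electric generators commute, so $e^{\sY(\delta)}$ acts on each plane as a Lorentz
boost along a fixed axis, which we take to be the real axis. Its rapidities
$2l_j$ are linear in the $\delta_I$, and $\eta=\frac14\sum_j\cosh2l_j$.
Comparison with $\eta=\Pi_c+\Pi_s$ identifies the $l_j$ as the combinations
(\ref{ldef}), after ordering the planes and orienting their axes. By
(\ref{Yrot}), $\sR(\chi)$ multiplies each $\zeta_j$ by $e^{\im\chi/2}$, and
$e^{\sY(\im\gamma)}$ is a boost of rapidity $2g_j$ along the imaginary axis. The
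generators of $U(1)^3$ are orthogonal to $\sJ$, so this group rotates the four
planes through angles that sum to zero.

The element (\ref{kcc}) takes the origin to
\be
\zeta_j=\cosh2g_j\,\sinh2l_j+\im\sinh2g_j\,.
\label{zeta}
\ee
These points cover each plane exactly once. Hence every element of $K$ has the
form (\ref{kcc}), up to a factor of $U(1)^3$ on the left, which acts trivially on
the Kerr solution.

We choose $w$ to be $\sR(\pi/2)$ times the element of $U(1)^3$ with angles
$(\frac{3\pi}4,-\frac\pi4,-\frac\pi4,-\frac\pi4)$. Then $w$ reverses $\zeta_0$
and fixes the other three planes. Its square is central in $K$, so (\ref{kdual})
is an involution. Under the successive factors of
\be
\tilde k=w\,e^{-\sY(\delta)}\,e^{-\sY(\im\gamma)}\,\sR(-\alpha)\,w^{-1}\,,
\ee
the origin is fixed, then moves to $-\sinh2l_j$, and then to
$-\sinh2l_j-\im\cosh2l_j\sinh2g_j$. This is multiplied by $e^{-\im\alpha/2}$, and
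finally its sign is reversed for $j=0$. Equating the result with the tilded form
of (\ref{zeta}) gives (\ref{map}).

It remains to establish regularity for any $k$ with $A_{21}=0$ and $A_{11}>0$. We
set $\mu=1$, and let $p,q,\eta,\kappa$ be the positive quantities (\ref{four})
for the 4-charge element in the Cartan decomposition of $k$. Conjugation by $w$
exchanges $p$ and $q$, so we may assume $p\ge q$. These are the singular values
of $A$, and $\det A=pq$. Hence $M$ and $\tM$ both lie in $[q,p]$, and
(\ref{interval}) gives
\be
B^2=\frac{(p^2-\tM^2)(\tM^2-q^2)}{\tM^2}\,,\qquad\text{so}\qquad
|B|\le p\,,\quad |B|\le\frac pq\,\sqrt{\tM^2-q^2}\,.
\label{Bbound}
\ee
The static 4-charge solution has $W^2=\prod_I(\rho+\cosh2\delta_I)$. Comparing
with (\ref{metric}), the elementary symmetric polynomials of the numbers
$\cosh2\delta_I\ge1$ are
\be
e_1=4p\,,\qquad e_2=\kappa-2\,,\qquad e_3=8q\eta-4p\,,\qquad
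e_4=1-\kappa+4q^2+4\eta^2\,,
\ee
and they satisfy $e_2>e_1$, $e_3>0$ and $e_4\ge1$. For the general solution, with
$s=1-y^2\in[0,1]$, we have
\begin{align}
W^2&=\rho^4+4M\rho^3+(\kappa-2s+4By)\,\rho^2+(8\tM\eta-4sM)\,\rho+W_0\,,\nn\\
W_0&=s\,(e_4-y^2)+4\eta^2y^2+4s\,(\tM^2-q^2+By)\,.
\end{align}
The coefficients of $\rho^2$ and $\rho$ are at least $e_2-e_1$ and $e_3$
respectively. By (\ref{Bbound}) we have $4(\tM^2-q^2+By)\ge-y^2p^2/q^2$, and
$e_3>0$ means that $2\eta>p/q$. Therefore
\be
W_0\ge s\,(e_4-y^2)+y^2\Big(4\eta^2-\frac{p^2}{q^2}\Big)>0\,,
\ee
and so $W^2>0$ for all $\rho\ge0$. Since also $L_+>0$, the metric is regular on
and outside the horizon. Finally, $e_2>e_1$ and $|B|\le p$ imply, on restoring
$\mu$, that
\be
C_0>\mu^2+4|aB|\,.
\label{Cbound}
\ee
Together with $\Sigma\ge-\mu^2$ and $L^2\ge4\tM^2R$, this shows from
(\ref{inverse}) that $g^{tt}<0$ for $\rho>\epsilon$. Hence $t$ is a time function
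there, and the exterior has no closed timelike curves.

\begin{thebibliography}{99}

\bibitem{CT} W.E. Couch and R.J. Torrence, {\it Conformal invariance under
spatial inversion of extreme Reissner-Nordstr\"om black holes}, Gen. Rel. Grav.
{\bf 16} (1984) 789.

\bibitem{CH} M. Cveti\v c and C.M. Hull, {\it Black holes and U-duality},
hep-th/9606193.

\bibitem{GGP} H. Godazgar, M. Godazgar and C.N. Pope, {\it Aretakis charges and
asymptotic null infinity}, arXiv:1707.09804.

\bibitem{BDM} L. Borsten, M.J. Duff and A. Marrani, {\it Freudenthal duality and
conformal isometries of extremal black holes}, arXiv:1812.10076.

\bibitem{CPS2} M. Cveti\v c, C.N. Pope and A. Saha, {\it Conformal symmetries for
extremal black holes with general asymptotic scalars in STU supergravity},
arXiv:2102.02826.

\bibitem{BDR} M. Bianchi and G. Di Russo, {\it Turning black holes and D-branes
inside out their photon-spheres}, arXiv:2110.09579; {\it Turning rotating
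D-branes and black holes inside out their photon-halo}, arXiv:2203.14900.

\bibitem{ABCR} M. Akhond, M. Bianchi, A. Cristofaro and F. Riccioni, {\it
Couch-Torrence conformal inversion, supersymmetry and conserved charges for
D3-branes}, arXiv:2604.27815.

\bibitem{GCT} {\it Generalized Couch-Torrence inversions}, arXiv:2512.18664.

\bibitem{CPS} M. Cveti\v c, C.N. Pope and A. Saha, {\it Generalised
Couch-Torrence symmetry for rotating extremal black holes in maximal
supergravity}, arXiv:2008.04944.

\bibitem{CY} M. Cveti\v c and D. Youm, {\it Entropy of non-extreme charged
rotating black holes in string theory}, hep-th/9603147.

\bibitem{CCLP} Z.-W. Chong, M. Cveti\v c, H. L\"u and C.N. Pope, {\it Charged
rotating black holes in four-dimensional gauged and ungauged supergravities},
hep-th/0411045.

\bibitem{CC1} D.D.K. Chow and G. Comp\`ere, {\it Seed for general rotating
non-extremal black holes of ${\cal N}=8$ supergravity}, arXiv:1310.1925.

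\bibitem{CC2} D.D.K. Chow and G. Comp\`ere, {\it Black holes in ${\cal N}=8$
supergravity from $SO(4,4)$ hidden symmetries}, arXiv:1404.2602.

\bibitem{Whiting} B.F. Whiting, {\it Mode stability of the Kerr black hole},
J. Math. Phys. {\bf 30} (1989) 1301.

\bibitem{CGPW} M. Cveti\v c, G.W. Gibbons, C.N. Pope and B.F. Whiting, {\it
Positive energy functional for massless scalars in rotating black hole
backgrounds of maximal ungauged supergravity}, arXiv:1912.08988.

\bibitem{AGH} G. Aminov, A. Grassi and Y. Hatsuda, {\it Black hole quasinormal
modes and Seiberg-Witten theory}, arXiv:2006.06111.

\bibitem{Hatsuda} Y. Hatsuda, {\it An alternative to the Teukolsky equation},
arXiv:2007.07906.

\bibitem{CTdC} M. Casals and R. Teixeira da Costa, {\it Hidden spectral
symmetries and mode stability of subextremal Kerr(-de Sitter) black holes},
arXiv:2105.13329.

\bibitem{FD} {\it Identical quasinormal modes of different black holes via flavor
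duality}, arXiv:2612.43454.

\bibitem{BMG} P. Breitenlohner, D. Maison and G.W. Gibbons, {\it
Four-dimensional black holes from Kaluza-Klein theories}, Commun. Math. Phys.
{\bf 120} (1988) 295.

\bibitem{CTs} M. Cveti\v c and A.A. Tseytlin, {\it Solitonic strings and BPS
saturated dyonic black holes}, hep-th/9512031.

\bibitem{GLS} E.G. Gimon, F. Larsen and J. Sim\'on, {\it Black holes in
supergravity: the non-BPS branch}, arXiv:0710.4967.

\bibitem{Rasheed} D. Rasheed, {\it The rotating dyonic black holes of
Kaluza-Klein theory}, hep-th/9505038.

\bibitem{Larsen} F. Larsen, {\it Rotating Kaluza-Klein black holes},
hep-th/9909102.

\end{thebibliography}

\end{document}
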